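\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcounter{paraga}[section]
\newcommand{\paraga}{\medskip\stepcounter{paraga}\noindent{\bf\arabic{paraga}.}\ }
\def\N{\mathbb N}\def\C{\mathbb C}\def\R{\mathbb R}\def\T{\mathbb T}\def\Z{\mathbb Z}
\def\cD{\mathcal D}\def\cL{\mathcal L}\def\cE{\mathcal E}\def\cR{\mathcal R}
\def\Re{\operatorname{Re}}\def\Im{\operatorname{Im}}

\title{\textbf{The optimal stability exponent for resonant quasi-convex elliptic equilibria}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal exponent in Nekhoroshev's estimates at a resonant quasi-convex elliptic equilibrium of an analytic Hamiltonian, for almost every frequency vector in each resonant subspace and for all algebraic ones. The exponent is an explicit function of the number of degrees of freedom, the number of independent frequencies and the lowest order of a resonance. It is attained at all small scales by a single entire Hamiltonian.
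\end{abstract}

\section{Introduction}

Consider a real-analytic Hamiltonian with $n\geq3$ degrees of freedom near an elliptic equilibrium,
\[ H(z)=\alpha\cdot I+O(|z|^3),\qquad z\in\C^n\simeq\R^{2n},\quad I_j=|z_j|^2. \]
When the frequencies $\alpha_j$ have the same sign, conservation of energy makes the origin stable. Otherwise one asks how long a solution starting at distance $r$ from the origin stays at a comparable distance. Nekhoroshev conjectured (\cite{Nek77}) that this time is in general exponentially long, even if $\alpha$ satisfies resonance relations of sufficiently high order. This means that
\[ |z(t)|\leq Cr,\qquad |t|\leq\exp(cr^{-a}), \]
for some {\it stability exponent} $a>0$. Under a convexity assumption on the quartic part of the Birkhoff normal form, exponential stability was proved by Fass\`o, Guzzo and Benettin (\cite{FGB98}, \cite{GFB98}), Niederman (\cite{Nie98}) and P\"oschel (\cite{Pos99}). The steep case is treated in \cite{BFN20b}. If the lowest order of a resonance is $L\geq5$, the exponent of \cite{Pos99} is
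\[ a=\frac{L-4}{2n}. \]

For a non-resonant Diophantine frequency the time of stability is doubly exponential (\cite{MG95}, \cite{BFN20a}). We are concerned here with resonant frequencies, which cannot be avoided in one-parameter families. If $\alpha$ has $m<n$ independent components with good arithmetic properties, one can also push the resonant normal form to an optimal order, in the manner of \cite{GDFGS89}. This gives an exponent of order $1/m$, which does not see $L$. To our knowledge the best possible exponent has not been determined.

In the opposite direction, Douady (\cite{Dou88}) constructed smooth unstable elliptic points with a prescribed non-degenerate normal form. Kaloshin, Mather and Valdinoci (\cite{KMV04}) deduced generic instability of resonant convex elliptic points of smooth four-dimensional maps from results announced by Mather. Analytic unstable equilibria were constructed by Fayad (\cite{Fay23}), and by Fayad, Paradela, Saprykina and Seara (\cite{FPSS26}). The value of $a$ is not the object of these works.

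Much more is known for an $\varepsilon$-perturbation of a quasi-convex system in action-angle coordinates. There the exponent $(2n)^{-1}$ of \cite{Loc92}, \cite{LN92} and \cite{Pos93} was raised, up to an arbitrarily small loss, to $(2(n-1))^{-1}$ by Bounemoura and Marco (\cite{BM11}) and to $(2(n-2))^{-1}$ by Zhang and Zhang (\cite{ZZ17}). The last value matches the examples of Bessi (\cite{Bes96}, \cite{Bes97}) and Zhang (\cite{Zha11}). Recently Yu and Li (\cite{YL26}) found the optimal exponent for a drift of size $\varepsilon^{1/2n}$. These results do not settle the case of an equilibrium. The coordinates are singular, and the frequencies visited shrink to $\alpha$, so that its arithmetic enters the answer. Moreover the examples depend on $\varepsilon$ and rely on an exponentially small second parameter, whereas at an equilibrium one Hamiltonian has to serve for every $r$.

We shall prove that, for typical resonant frequencies, the optimal exponent is
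\begin{equation}\label{exponent}
a=\max\left\{\frac2m,\ \frac{1}{n-2}\left(\frac L2-\frac2m\right)\right\}.
\end{equation}
Theorem~\ref{stab} gives stability with any smaller exponent. Theorem~\ref{instab} gives entire Hamiltonians for which stability fails with any larger one. For example, with three degrees of freedom and a single resonance of order five, the value $1/6$ recalled above is replaced by $3/2$.

\section{Main results}

\paraga The equations of motion are $\dot z=i\partial_{\bar z}H$. We write $|\,.\,|$ for the Euclidean norm and $|k|_1=|k_1|+\dots+|k_n|$. Set
\[ \Lambda=\{k\in\Z^n\mid k\cdot\alpha=0\},\qquad m=n-\operatorname{rank}\Lambda,\qquad L=\min_{k\in\Lambda\setminus\{0\}}|k|_1. \]
Throughout the paper $n\geq3$, $\Lambda\neq\{0\}$ and $L\geq5$, and $a$ is defined by (\ref{exponent}). Note that $a<L/2$. After an analytic symplectic change of variables tangent to the identity,
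\[ H=\alpha\cdot I+Q(I)+O(|z|^5), \]
where $Q$ is a quadratic form. The equilibrium is {\it quasi-convex} if $Q$ is definite on $\alpha^\perp$. Changing $H$ into $-H$ if necessary, this reads
\begin{equation}\label{QC}\tag{$QC$}
Q(v)>0,\qquad v\in\alpha^\perp\setminus\{0\}.
\end{equation}
Our arithmetic condition is that for every $\eta>0$ there exists $\gamma>0$ such that
\begin{equation}\label{Roth}\tag{$R$}
|k\cdot\alpha|\geq\gamma|k|^{-(m-1)-\eta},\qquad k\in\Z^n\setminus\Lambda.
\end{equation}
By the Borel--Cantelli lemma, it holds for almost every $\alpha$ in any rational subspace of dimension $m$. By Schmidt's theorem (\cite{Sch70}), it also holds whenever the ratios $\alpha_i/\alpha_j$ are algebraic.

\paraga Our first result is the stability estimate.

\begin{theorem}\label{stab}
Let $H$ be real-analytic and satisfy (\ref{QC}) and (\ref{Roth}). There exists $C>0$ such that, for every $\delta>0$ and every small enough $r$, all solutions with $|z(0)|\leq r$ satisfy
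\[ |z(t)|\leq Cr,\qquad |t|\leq\exp\left(r^{-a+\delta}\right). \]
\end{theorem}

The first term in (\ref{exponent}) comes from averaging at the frequency $\alpha$ itself, and the main point is the second one. For a simple resonance, that is for $m=n-1$, the second term is always the larger one, and
\[ a=\frac{(n-1)L-4}{2(n-1)(n-2)}. \]
For comparison, the logarithm of the time in \cite{YL26} has the form $(\text{drift}/\sqrt\varepsilon)^{1/(n-2)}$. Formally inserting $\varepsilon=r^L$ and a drift $r^2$ gives the exponent $(L-4)/(2(n-2))$. This is smaller than $a$ as soon as $m\geq2$.

\paraga To state the converse, fix $k\in\Lambda$ with $|k|_1=L$. Let $Q$ be a positive definite quadratic form such that, for some $I^*\in(0,+\infty)^n$,
\begin{equation}\label{Ch}\tag{$Ch$}
\alpha\cdot I^*=0,\qquad k\cdot\nabla Q(I^*)=0.
\end{equation}
This says that the resonance $k$ leaves the origin, within the zero energy level, through the region of positive actions. Such forms exist as soon as the $\alpha_j$ are not all of the same sign: take $I^*\in\alpha^\perp$ positive and not parallel to $k$, and make these two vectors $Q$-orthogonal.

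For $\ell\in\Z^n$, let $z^\ell$ be the product of the $z_j^{\ell_j}$ with $\ell_j\geq0$ and of the $\bar z_j^{-\ell_j}$ with $\ell_j<0$. Let $(\xi_l)$ be independent standard Gaussian variables, and set
\begin{equation}\label{example}
H=\alpha\cdot I+Q(I)+\Re z^k+(\Im z^k)^2G,\qquad
G=\sum_{l\in\N^{2n},\ |l|_1\geq 4L}\frac{\xi_l}{|l|_1!}\,(\Re z,\Im z)^l.
\end{equation}
Almost surely $H$ is a real entire function on $\R^{2n}$, and it satisfies (\ref{QC}).

\begin{theorem}\label{instab}
Assume (\ref{Roth}) and (\ref{Ch}). Almost surely, the Hamiltonian (\ref{example}) has the following property. For every $\delta>0$ there exists $r_\delta>0$ such that, for every small enough $r$, some solution satisfies
\[ |z(0)|\leq r,\qquad |z(t)|\geq r_\delta\quad\text{for some}\quad 0<t\leq\exp\left(r^{-a-\delta}\right). \]
\end{theorem}

These equilibria are therefore Lyapunov unstable. If $T(r)$ denotes the shortest time needed to go from $\{|z|\leq r\}$ to $\{|z|>Cr\}$, the two theorems give
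\[ \lim_{r\to0}\frac{\log\log T(r)}{\log(1/r)}=a. \]
Thus $a$ is the optimal exponent for every frequency vector as above whose components are not all of the same sign. We do not consider the endpoint $\delta=0$, nor frequencies which violate (\ref{Roth}).

\paraga We write $u\lesssim v$ for $u\leq Cv$, and $u\asymp v$ if also $v\lesssim u$. The positive constants $c$ and $C$ may change from line to line. They may depend on the data and on a small parameter $\eta>0$, but not on $r$. We always take $r$ small enough, and $o(\,.\,)$ refers to $r\to0$, uniformly in the other variables.

Directions of frequencies are represented in the affine hyperplane $\Pi=\alpha+\alpha^\perp$. For $v\in\R^n$ we put
\[ \tau(v)=\frac{v\cdot\alpha}{|\alpha|^2},\qquad [v]=\frac{v}{\tau(v)}\in\Pi\quad\text{if }\tau(v)\neq0. \]

\section{The stability estimate}

The proof rests on the following alternative. Away from the resonances of $\Lambda$, the perturbation can be made so small that solutions are stable for a much longer time than we need. Along such a resonance, a drift of size $r^2$ in the actions forces the frequency to cross a second resonance, of order about $r^{-2/m}$, and there the solution is trapped. The use of a forced crossing is due to Bounemoura and Marco (\cite{BM11}). Its combination with a preliminary normal form, in order to reach a double resonance, is due to Zhang and Zhang (\cite{ZZ17}).

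\paraga We start with the arithmetic. For the theorems of Minkowski and Mahler we refer to \cite{Cas59}. Define
\[ \|\ell\|_r=\max\{|\ell|,\,r^{-2}|\ell\cdot\alpha|\},\qquad K_0=r^{-2/m-\eta}. \]
If $|x-\alpha|\lesssim r^2$, then $|\ell\cdot x|\lesssim r^2\|\ell\|_r$.

\begin{lemma}\label{arith}
Assume (\ref{Roth}) and fix $\eta>0$.

(i) Every $\ell\in\Z^n\setminus\Lambda$ satisfies $\|\ell\|_r\geq r^{-2/m+\eta}$.

(ii) There exist $n$ independent vectors $\ell\in\Z^n$ with $\|\ell\|_r\leq K_0$.

(iii) Let $|x-\alpha|\lesssim r^2$ and $K\geq r^{-\eta}K_0$. If $p\in\Z^n\setminus\{0\}$ and $\lambda\in\R$ satisfy $|p-\lambda x|\leq2/K$, then $\lambda\neq0$ and $(K|\lambda|)^{-1}\lesssim r^{2+\eta}$.
\end{lemma}

\begin{proof}
If $u=\|\ell\|_r$, then (\ref{Roth}) gives $u^{-(m-1)-\eta'}\lesssim ur^2$ for every $\eta'>0$, hence (i).

The unit ball of $\|\,.\,\|_r$ has volume $\asymp r^2$. By Minkowski's second theorem, the product of the successive minima of $\Z^n$ is $\lesssim r^{-2}$. All of them are at least $1$, and by (i) the last $m$ are at least $r^{-2/m+\eta/m}$. So the last one is at most $K_0$, which is (ii).

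Finally, one of the vectors in (ii) is not orthogonal to $p$. Hence
\[ 1\leq|\ell\cdot p|\leq C|\lambda|r^2K_0+2K_0/K. \]
Thus $|\lambda|\gtrsim(r^2K_0)^{-1}$, and (iii) follows.
\end{proof}

We also need Dirichlet's theorem in the following form. Let $\Gamma\subset\Z^n$ be a sub-module of rank $d\geq1$ and volume $V$. Let $x$ be a vector in its real span with $|x|\asymp1$, and let $K\geq2$. Minkowski's first theorem, applied to a cylinder with axis $x$, gives $p\in\Gamma\setminus\{0\}$ and $\lambda$ such that
\begin{equation}\label{dirichlet}
|p-\lambda x|\leq1/K,\qquad 1\lesssim\lambda\lesssim VK^{d-1}.
\end{equation}

\paraga Next we localize in the actions without excluding the coordinate hyperplanes. Complexify by replacing $\bar z$ with an independent variable $z'$, so that $I_j=z_jz_j'$. For $I^0\in[0,+\infty)^n$, $\rho>0$ and $1\leq\sigma\leq5$, let $\cD_\sigma=\cD_\sigma(I^0,\rho)$ be defined by
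\[ |I_j-I_j^0|<\sigma\rho,\qquad |z_j|^2,\,|z_j'|^2<\sigma(I_j^0+\rho),\qquad 1\leq j\leq n. \]
The domain $\cD_1$ contains all real points with $|I-I^0|<\rho$.

On the $j$-th factor we use the coordinates $(z_j,z_j')/\sqrt\rho$ if $I_j^0\leq10\rho$. Otherwise we use $((I_j-I_j^0)/\rho,\theta_j)$, where $z_j=\sqrt{I_j}e^{i\theta_j}$. In these coordinates the symplectic form is $\rho$ times a standard one, the rotations act by isometries, and $\cD_\sigma$ contains the $c\delta$-neighbourhood of $\cD_{\sigma-\delta}$. Let $|F|_\sigma$ and $\|F\|_\sigma$ be the suprema on $\cD_\sigma$ of a holomorphic function $F$ and of its Hamiltonian vector field. Then, with constants depending only on $n$,
\begin{equation}\label{cauchy}
\|F\|_{\sigma-\delta}\lesssim(\rho\delta)^{-1}|F|_\sigma,\qquad |\{F,F'\}|_\sigma\lesssim\rho\,\|F\|_\sigma\|F'\|_\sigma.
\end{equation}

The next lemma is Lochak's stability estimate near a periodic torus (\cite{Loc92}, \cite{LN92}; see \cite{Nie98} and \cite{Pos99} for Cartesian coordinates). We include the proof, which uses Neishtadt's averaging (\cite{Nei84}).

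\begin{lemma}\label{periodic}
Assume (\ref{QC}). There exist $\beta,c>0$, depending only on $\alpha$ and $Q$, with the following property. Let $\rho\leq\beta$, and let $h(I)+f$ be a real holomorphic Hamiltonian on $\cD_3(I^0,\rho)$ with
\[ |\nabla h-\alpha|\leq\beta,\qquad|\nabla^2h-\nabla^2Q|\leq\beta,\qquad|f|\leq\beta\rho^2. \]
Let $\varpi\in\R^n$ and $T>0$ satisfy
\[ T\varpi\in2\pi\Z^n,\qquad|\nabla h(I^0)-\varpi|\leq\beta\rho,\qquad T\rho\leq\beta. \]
Then every solution with $I(0)=I^0$ satisfies $|I(t)-I^0|\leq\rho/2$ for $|t|\leq\exp(c/(T\rho))$.
\end{lemma}

\begin{proof}
Put $h_\varpi=\varpi\cdot I$, $F_0=h+f-h_\varpi$ and $Z_0=0$, so that $\|F_0\|_2\lesssim\rho$. Let $K$ be the integer part of $c/(T\rho)$. Suppose that after $j<K$ steps the Hamiltonian is $h_\varpi+Z_j+F_j$ on $\cD_{2-j/2K}$, with
\[ \{h_\varpi,Z_j\}=0,\qquad\|Z_j\|\lesssim\rho,\qquad\|F_j\|\leq2^{-j}\|F_0\|. \]
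Let $\bar F_j$ be the mean of $F_j$ along the $T$-periodic flow $\phi^t$ of $h_\varpi$, and let
\[ \chi=\frac1T\int_0^Tt\,(F_j-\bar F_j)\circ\phi^t\,dt,\qquad\|\chi\|\leq T\|F_j\|. \]
Composing with the time-one map of $\chi$ gives $Z_{j+1}=Z_j+\bar F_j$ and
\[ F_{j+1}=\int_0^1\{Z_j+tF_j+(1-t)\bar F_j,\chi\}\circ\phi_\chi^t\,dt. \]
By (\ref{cauchy}), $|F_{j+1}|\lesssim T\rho^2\|F_j\|$ on an intermediate domain, and $\|F_{j+1}\|\lesssim KT\rho\|F_j\|$ on the next one. For $c$ small this closes the induction.

The resulting transformation $\Phi:\cD_{3/2}\to\cD_2$ is $O(T\rho)$-close to the identity, and $Z_K+F_K=\bar F_0+O(T\rho^3)$. Also $F_0\circ\Phi=F_0+O(T\rho^3)$. Therefore
\[ h_\varpi\circ\Phi-h_\varpi=Z_K+F_K-F_0\circ\Phi=\bar f-f+O(T\rho^3)=O(\beta\rho^2). \]
In the new variables, the time derivative of $h_\varpi$ is $\{h_\varpi,F_K\}=O(2^{-K}\rho^2)$.

Let $v=I(t)-I^0$. As long as $|v|<\rho$ and $|t|\leq2^{K/2}$, we obtain $|\varpi\cdot v|\lesssim\beta\rho^2$, and hence $|\alpha\cdot v|\lesssim\beta\rho$. Conservation of energy and Taylor's formula then give $|Q(v)|\lesssim\beta\rho^2$. By (\ref{QC}), $|v|^2\lesssim\beta\rho^2$, so $|v|\leq\rho/2$ if $\beta$ is small.
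\end{proof}

\paraga We now put $H$ in resonant Birkhoff normal form up to a fixed order:
\[ H=h(I)+g+O(|z|^{N}),\qquad N=2nL+1. \]
Here $h=\alpha\cdot I+Q(I)+O(|I|^3)$ and $g=O(|z|^L)$ are polynomials, and the harmonics of $g$ lie in $\Lambda\setminus\{0\}$. The transformation is tangent to the identity, so it is enough to prove Theorem~\ref{stab} in these variables. Fix $0<\eta<1/2$ and set
\[ \rho_0=r^{L/2-\eta}=o(r^2). \]

\begin{lemma}\label{nonres}
There exist a finite set $\cR\subset\Lambda\setminus\{0\}$ and a constant $C_1$ with the following property. If $|I^0|\lesssim r^2$ and
\begin{equation}\label{away}
|k\cdot\nabla h(I^0)|>C_1\rho_0,\qquad k\in\cR,
\end{equation}
then every solution with $I(0)=I^0$ satisfies $|I(t)-I^0|\leq\rho_0$ for $|t|\leq\exp(cr^{-L})$.
\end{lemma}

\begin{proof}
We perform a bounded number of averaging steps, going from $\cD_5(I^0,\rho_0)$ to $\cD_4(I^0,\rho_0)$. Before step $j\geq1$ the Hamiltonian is $h_j(I)+g_j+O(r^N)$, with
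\[ |h_j-h|\lesssim\rho_0^2r^{2\eta},\qquad|g_j|\lesssim\rho_0^2r^{2\eta j}. \]
The harmonics of $g_j$ lie in a finite set $\cR_j\subset\Lambda\setminus\{0\}$ which does not depend on $I^0$ or $r$. For $j=1$ this holds with $h_1=h$ and $g_1=g$.

If $\cR_j\subset\cR$ and $C_1$ is large, the divisors $k\cdot\nabla h$, $k\in\cR_j$, exceed $\rho_0$ in modulus on the domain. So we can solve $\{h,\chi\}=-g_j$ with $|\chi|\lesssim\rho_0r^{2\eta j}$. By (\ref{cauchy}), each bracket with $\chi$ gains a factor $O(r^{2\eta j})$. The Lie series can thus be truncated at a fixed order, with remainder $O(r^N)$. The new terms are $O(\rho_0^2r^{2\eta(j+1)})$, and their harmonics lie in a fixed finite subset of $\Lambda$. We add their mean to $h_j$ and call the rest $g_{j+1}$. We stop when $2\eta j\geq N$, and take for $\cR$ the union of the sets $\cR_j$.

The final Hamiltonian is $h_*(I)+O(r^N)$, where $h_*-h=o(1)$ in the $C^2$ norm on a slightly smaller domain. The transformation moves the actions by $o(\rho_0)$. Let $I^1$ be the new initial action. Apply (\ref{dirichlet}) with $\Gamma=\Z^n$, $x=\nabla h_*(I^1)$ and $K=r^{-L}$, and put
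\[ \varpi=p/\lambda,\qquad T=2\pi\lambda,\qquad\rho=(\beta\lambda K)^{-1}. \]
Then $r^{nL}\lesssim\rho\lesssim r^L$, so that $r^N=o(\rho^2)$ and $\rho=o(\rho_0)$. Since $T\rho\lesssim r^L$, Lemma~\ref{periodic} applies on $\cD_3(I^1,\rho)$ and gives the result.
\end{proof}

\paraga The differential at the origin of the map $I\mapsto(h(I),[\nabla h(I)])$ is
\begin{equation}\label{isoen}
v\longmapsto\big(\alpha\cdot v,\ \operatorname{pr}_{\alpha^\perp}\nabla Q(v)\big),
\end{equation}
where $\operatorname{pr}$ denotes orthogonal projection. It is invertible by (\ref{QC}). This is what forces a drifting solution to meet a double resonance.

\begin{lemma}\label{crossing}
Consider a solution on $[0,t_1]$ with $|I(t)|\lesssim r^2$ and $|I(t_1)-I(0)|\gtrsim r^2$, along which (\ref{away}) never holds. Put $x(t)=[\nabla h(I(t))]$. Then there exist $t_*\in[0,t_1]$, independent vectors $k\in\cR$ and $\ell\in\Z^n$, and a point $x_*\in\Pi$ such that
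\[ k\cdot x_*=\ell\cdot x_*=0,\qquad|\ell|\lesssim K_0,\qquad|x(t_*)-x_*|\lesssim\rho_0. \]
\end{lemma}

\begin{proof}
The closed sets $\{t\mid|k\cdot\nabla h(I(t))|\leq C_1\rho_0\}$, $k\in\cR$, cover $[0,t_1]$. Suppose that two of them, associated with independent vectors $k$ and $\ell$, meet at $t_*$. Then we take for $x_*$ the projection of $x(t_*)$ on $k^\perp\cap\ell^\perp$. It lies in $\Pi$ because $k,\ell\in\alpha^\perp$.

Otherwise, by connectedness, there is a single $k\in\cR$ such that $x(t)$ stays within $O(\rho_0)$ of its projection $\hat x(t)\in\Pi$ on $k^\perp$. Since $h(I(t))$ varies by $O(r^L)$, the invertibility of (\ref{isoen}) gives $|\hat x(t_1)-\hat x(0)|\gtrsim r^2$. Let $e$ be the unit vector along $\hat x(t_1)-\hat x(0)$, let $\bar x$ be the midpoint of these two points, and set
\[ v=e-(e\cdot\bar x)\,\alpha/|\alpha|^2. \]
Then $|v|\lesssim1$, and $v\cdot x=e\cdot(x-\bar x)$ for $x\in\Pi$. Thus $v\cdot\hat x(0)\leq-cr^2$ and $v\cdot\hat x(t_1)\geq cr^2$.

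By Lemma~\ref{arith}(ii), for any $C$ there is $\ell\in\Z^n$ with $\|\ell-CK_0v\|_r\leq nK_0$. If $C$ is a large enough constant, then $\ell\cdot\hat x(0)<0<\ell\cdot\hat x(t_1)$. In particular $\ell$ is not parallel to $k$, and $\ell\cdot\hat x(t_*)=0$ for some $t_*$. We take $x_*=\hat x(t_*)$.
\end{proof}

\paraga It remains to combine these lemmas.

\begin{proof}[Proof of Theorem~\ref{stab}]
We treat positive times, the other case being identical, and we take $\eta$ small in terms of $\delta$. On the domains used below, $f=H-h$ is $O(r^L)$.

Suppose first that $a=2/m$. Apply (\ref{dirichlet}) with $\Gamma=\Z^n\cap\Lambda^\perp$, $x=\alpha$ and $K=r^{-\eta}K_0$. By Lemma~\ref{arith}(iii), the vector $\varpi=p/\lambda$ is $o(r^2)$-close to $\alpha$, and its period is $T\lesssim K^{m-1}$. So Lemma~\ref{periodic} applies at $I(0)$ with $\rho=Cr^2$, where $C$ depends only on $\alpha$ and $Q$. Since
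\[ T\rho\lesssim r^{2/m-2\eta(m-1)}, \]
the result follows.

Suppose now that $a>2/m$, and that $|z|^2$ reaches the value $2r^2$ for the first time at $t_1$. It is enough to find $t_*\leq t_1$ after which $I$ moves by $o(r^2)$ during a time $\exp(r^{-a+\delta})$. If (\ref{away}) holds at some time in $[0,t_1]$, this is Lemma~\ref{nonres}. If not, let $t_*$, $k$, $\ell$ and $x_*$ be given by Lemma~\ref{crossing}.

The module $\Gamma=\Z^n\cap k^\perp\cap\ell^\perp$ has rank $n-2$ and volume at most $|k||\ell|\lesssim K_0$. Put
\[ K=(K_0\rho_0)^{-1/(n-2)}=r^{-a+2\eta/(n-2)}, \]
which exceeds $r^{-\eta}K_0$ for $\eta$ small. Applying (\ref{dirichlet}) to $x_*$, and then Lemma~\ref{arith}(iii), we get $p$ and $\lambda$ with
\[ \rho_0\lesssim(\lambda K)^{-1}\lesssim r^{2+\eta}. \]
The vector $\varpi=\tau(\nabla h(I(t_*)))\,p/\lambda$ has a period $T\asymp\lambda$, and it lies within $O((\lambda K)^{-1})$ of $\nabla h(I(t_*))$. Take $\rho=C(\lambda K)^{-1}$ with $C$ large. Then $r^L=o(\rho^2)$, $\rho=o(r^2)$ and $T\rho\lesssim1/K$. By Lemma~\ref{periodic}, the actions stay within $\rho$ of $I(t_*)$ during a time $\exp(cK)$.
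\end{proof}

\section{The unstable examples}

In this section we prove Theorem~\ref{instab}. As in Arnold's example (\cite{Arn64}), the last term of (\ref{example}) vanishes to second order on a family of hyperbolic tori, which now accumulates on the origin. We drift along this family by minimizing an action, following Bessi (\cite{Bes96}), and we measure the splitting by a barrier function of the type introduced by Mather (\cite{Mat93}).

Two points require more work. We must find a path of tori which avoids all the traps of the previous section. We must also bound the splitting from below, although $G$ is only polynomially small. For this we estimate how the barrier depends on $G$, instead of computing it, and we compare the number of parameters with the dimension of the family of tori. A dimension count of this kind is used by Cheng and Yan (\cite{CY04}) to prove genericity.

\paraga Put $M=4L$ and $\|G\|=\sum|\xi_l|/|l|_1!$, which is almost surely finite. We fix $E>0$, and $\eta>0$ such that $a+5\eta<L/2$. We work on the event $\|G\|\leq E$. Constants may depend on $E$ and $\eta$, but not otherwise on $G$.

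Let $h=\alpha\cdot I+Q(I)$, $q=k\cdot\theta$ and $A(I)=\prod I_j^{|k_j|/2}$. For positive actions,
\[ H=h(I)+A(I)\cos q+A(I)^2G\sin^2q. \]
Let $\varphi(I)$ be the product of two smooth cut-off functions. The first is homogeneous of degree zero, equal to $1$ near the ray through $I^*$, and vanishes outside a closed cone of positive actions. The second is equal to $1$ near the origin and is supported in a small ball. We replace $H$ by $h+\varphi(H-h)$ and keep the same name. The orbits we construct will stay where $\varphi=1$.

Since $L/2>2$, the new $H$ is $C^2$ on $\T^n\times\R^n$, where $\T=\R/2\pi\Z$. If the ball is small enough, $\partial_I^2H$ is uniformly close to $\nabla^2Q$. So Tonelli's theory applies (see \cite{CI99}), and the Lagrangian $\cL$ satisfies
\begin{equation}\label{fenchel}
\cL(\theta,v)-I\cdot v+H(\theta,I)\asymp|v-\partial_IH(\theta,I)|^2
\end{equation}
for all $\theta$, $v$ and $I$. We identify an orbit with its projection $\theta(t)$, lifted to $\R^n$.

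The functions $h+\varphi A$ and $h$ have the same $2$-jet at the origin, and (\ref{isoen}) is invertible. So there is a $C^1$ map $x\mapsto J(x)$, defined near $\alpha$ in $\Pi$, such that $J(\alpha)=0$ and
\[ (h+\varphi A)(J)=0,\qquad[\nabla(h+\varphi A)(J)]=x. \]
By (\ref{Ch}), the vector $e=\operatorname{pr}_{\alpha^\perp}\nabla Q(I^*)$ belongs to $W=k^\perp\cap\alpha^\perp$, and $dJ(\alpha)e=I^*$. Let $X$ be the set of points $x\in\alpha+W$ such that $x-\alpha$ lies in a narrow cone around $e$ and $0<|x-\alpha|\leq r_1^2$. The constant $r_1$ will be taken small enough for all the estimates below. To each $x\in X$ we attach
\[ r=r(x)=|x-\alpha|^{1/2},\qquad s=r^{L/2},\qquad\nu=r^{M/3}, \]
\[ K=r^{-a-2\eta},\qquad N=\lceil r^{-\eta}K\rceil. \]
Note that $s=o(r^2)$ and $N\nu=o(s)$. We also put $\Delta(r)=\exp(-r^{-a-4\eta})$.

The components of $J=J(x)$ are $\asymp r^2$, and $\varphi=1$ within distance $cr^2$ of $J$. The vector $\omega=\nabla(h+A)(J)$ is a positive multiple of $x$, so $k\cdot\omega=0$. For $|I-J|\lesssim s$ we have
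\[ A\asymp s^2,\qquad\nabla A=O(s^2/r^2)=o(s),\qquad\nabla^2A=o(1). \]
Put $S=|\sin(q/2)|$. Then $-H(\theta,J)\asymp s^2S^2$ and $\partial_IH(\theta,J)=\omega+o(sS^2)$. Hence (\ref{fenchel}) gives
\begin{equation}\label{Lx}
\cL_x(\theta,v):=\cL(\theta,v)-J\cdot v\asymp|v-\omega|^2+s^2S^2.
\end{equation}

\paraga We now describe the separatrix of $h+A\cos q$ and the orbits which follow it. The function $P\mapsto(h+A)(J+Pk)$ vanishes to second order at $0$, and its second derivative is $\asymp1$. Therefore
\[ \psi(P)=\big((h+A)/2A\big)^{1/2}(J+Pk) \]
satisfies $\psi'\asymp1/s$ for $0\leq P\lesssim s$. Set
\[ P(q)=\psi^{-1}(S),\qquad Y(q)=J+P(q)k,\qquad V^0(q)=\nabla h(Y)+\cos q\,\nabla A(Y). \]
Then $h(Y)+A(Y)\cos q=0$. The function $V^0$ is $O(s)$-Lipschitz, $V^0(0)=\omega$, and
\begin{equation}\label{separatrix}
P\asymp sS,\qquad P(\pi)-P(q)\asymp s(1-S),\qquad k\cdot V^0\asymp sS.
\end{equation}
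For the full Hamiltonian, with $V(\theta)=\partial_IH(\theta,Y(q))$, we have
\begin{equation}\label{error}
|H(\theta,Y(q))|+|V-V^0|\lesssim s^2r^MS^2.
\end{equation}
We define the {\it excess} of a curve by
\[ \cE=\int\cL_x\,dt-\int P(q)\,dq=\int\big(\cL-Y(q)\cdot\dot\theta\big)\,dt. \]
The integral of $P\,dq$ depends only on the values of $q$ at the endpoints.

\begin{lemma}\label{tight}
Consider an orbit segment of duration at least $1$, between whose endpoints $q$ increases by $\pi$ or $2\pi$, and with $\cE\leq r^M$. Then
\[ \int S^2\,dt\lesssim1/s,\qquad|I-Y(q)|+|\dot\theta-V^0(q)|\lesssim\nu. \]
In particular $\varphi=1$ near the segment, and $\dot q\gtrsim s$ whenever $S\geq1/2$.
\end{lemma}

\begin{proof}
We have $\int\cL_x\,dt\lesssim s$, so (\ref{Lx}) gives the first bound. Put $u=|I-Y(q)|\asymp|\dot\theta-V|$. By (\ref{fenchel}) and (\ref{error}),
\[ \int u^2\,dt\lesssim\cE+Csr^M\lesssim r^M. \]
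Moreover $\dot I$ is bounded and $|\dot q|\lesssim1+u$, so that $|\dot u|\lesssim1+u$. If $u$ reaches a value $u_0\leq1$, it thus exceeds $u_0/2$ during a time $\gtrsim u_0$. Hence $u\lesssim r^{M/3}=\nu$. The other assertions follow from (\ref{separatrix}) and (\ref{error}).
\end{proof}

Let $\Sigma_j=\{\theta\in\R^n\mid q=(2j+1)\pi\}$. Since $k$ is primitive, these hyperplanes project onto the same subtorus $\Sigma$ of $\T^n$. For $\theta\in\Sigma$, let $u^+_{x,T}(\theta)$ be the least $\cL_x$-action of curves of duration $T$ which start at $\theta$ and along which $q$ increases by $\pi$. Define $u^-_{x,T}(\theta)$ in the same way, with curves which end at $\theta$.

These minima are attained by orbits and are continuous in $\theta$. They do not increase with $T$, since by (\ref{Lx}) it costs nothing to move with velocity $\omega$ in $\{S=0\}$. We set
\[ u_x^\pm=\lim_{T\to\infty}u_{x,T}^\pm,\qquad B_x=u_x^-+u_x^+. \]

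\begin{lemma}\label{barrier}
(i) For $T\geq r^{-2M}$, the minimizers have excess at most $r^M/3$, and
\[ 0\leq u_{x,T}^\pm-u_x^\pm\lesssim(sT)^{-1}. \]
In particular $B_x$ is continuous.

(ii) If $r(x),r(x')\geq r$ and $|x-x'|\leq\Delta(r)^3$, then $u_x^\pm-u_{x'}^\pm=o(\Delta(r))$.
\end{lemma}

\begin{proof}
We treat $u^+$, starting from $\Sigma_0$. By (\ref{Lx}), a point with $\pi\leq q\leq7\pi/3$ can be joined to $\{q=2\pi\}$ in unit time with action $O(S^2)$.

Follow the vector field $V$ during the time $T-1$. Along this curve $\dot q\asymp sS$. So $S$ decreases, $\int S^2dt\lesssim1/s$, and the final value of $S^2$ is $O((sT)^{-1})$. By (\ref{fenchel}) the excess equals $-\int H(\theta,Y)\,dt$, which is $O(sr^M)$. Joining the endpoint to $\{q=2\pi\}$ gives a competitor with excess $o(r^M)$.

So Lemma~\ref{tight} applies to the minimizers, and it shows that $\pi\leq q\leq7\pi/3$ along them. A minimizer of duration $T'>T$ satisfies $S^2\lesssim(sT)^{-1}$ at some time in $[0,T-1]$. Cutting it there and joining it to $\{q=2\pi\}$ gives $u^+_{x,T}\leq u^+_{x,T'}+C(sT)^{-1}$. This proves (i).

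The minimizers have bounded velocity and $J$ is Lipschitz, so $|u^+_{x,T}-u^+_{x',T}|\lesssim T|x-x'|$. Taking $T=\Delta(r)^{-3/2}$ in (i) proves (ii).
\end{proof}

\paraga Our next task is to choose the path. We say that $x\in X$ is {\it good} if there exist $\ell_1,\dots,\ell_{n-1}\in\Z^n$, forming with $k$ a basis of $\R^n$, such that
\[ |\ell_i|\leq C_2K,\qquad|\ell_i\cdot x|\leq C_2Ks. \]
The constant $C_2$ is fixed in the proof below. This is the only place in this section where the value of $a$ matters.

\begin{lemma}\label{path}
For every $0<r_0<r_1/2$ there is a compact connected set of good points on which $r(x)\geq r_0$, and which contains a point with $r(x)\leq2r_0$ and a point with $r(x)\geq r_1/2$.
\end{lemma}

\begin{proof}
Let $\Gamma=\Z^n\cap k^\perp$. Its dual lattice consists of the restrictions to $k^\perp$ of integer vectors, and each restriction comes from an integer vector of comparable norm. For $x\in X$, consider the norm
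\[ \mathcal N_x(p)=K\max\{s|\tau(p)|,\ |p-\tau(p)x|\} \]
on $k^\perp$. By Mahler's theorem, the product of the first minimum of a lattice and the last minimum of its dual, for the dual norm, is bounded in terms of the dimension. So if $\mathcal N_x>1$ on $\Gamma\setminus\{0\}$, there are $n-1$ independent integer forms $\ell$ on $k^\perp$ with $|\ell\cdot p|\lesssim\mathcal N_x(p)$. Taking $p=x$ and $p\in W$ shows that $x$ is good, for a suitable $C_2$.

Call $p\in\Gamma\setminus\{0\}$ {\it short} at $x$ if $\mathcal N_x(p)<2$. By Lemma~\ref{arith}(iii), a short vector satisfies $|[p]-x|\lesssim r^{2+\eta}$.

We claim that $\alpha$ and the short vectors never span $k^\perp$. Otherwise there are short vectors $p_1,\dots,p_{n-2}$ which form a basis with $\alpha$. Then $\ell=\det(p_1,\dots,p_{n-2},\,.\,)$, computed in a basis of $\Gamma$, is an integer form with $\ell\cdot\alpha\neq0$. Write $p_i=\tau(p_i)x+O(1/K)$, where $|\tau(p_i)|<2/(Ks)$, and expand the determinant. This gives
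\[ |\ell|\lesssim K^{-(n-2)}s^{-1},\qquad|\ell\cdot x|\lesssim K^{-(n-2)}. \]
Since $s\leq r^2$ and $(n-2)a\geq L/2-2/m$, we obtain
\[ \|\ell\|_r\lesssim K^{-(n-2)}s^{-1}\leq r^{-2/m+2\eta}. \]
This contradicts Lemma~\ref{arith}(i), and the claim is proved.

Only countably many proper subspaces of $k^\perp$ are spanned by $\alpha$ and elements of $\Gamma$, and none of them contains $W$. Choose a unit vector $e'\in W$ outside all of them, in the interior of the cone defining $X$. Put $w_p(x)=\max\{0,2-\mathcal N_x(p)\}$ and
\[ \Phi(x)=x+\frac{\sum w_p(x)([p]-x)}{\max\{1,\sum w_p(x)\}}, \]
the sums being over the short vectors. The map $\Phi:X\to\alpha+W$ is continuous, and $|\Phi(x)-x|\lesssim r^{2+\eta}$. If $x$ is not good, then $\sum w_p(x)\geq1$, so $\Phi(x)$ lies in the span of the short vectors. By the claim and the choice of $e'$, every $x$ with $\Phi(x)\in\alpha+\R e'$ is therefore good. Here we use that $\Phi(x)\neq\alpha$.

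Let $\mathcal B$ be a small closed ball around $0$ in $W'=W\cap e'^\perp$; it is a point if $n=3$. Write $x=\alpha+u(e'+v)$, with $r_0^2\leq u\leq r_1^2/4$ and $v\in\mathcal B$. For $r_1$ small,
\[ v\longmapsto-u^{-1}\operatorname{pr}_{W'}(\Phi(x)-x) \]
is a continuous family of maps of $\mathcal B$ into itself. At a fixed point we have $\Phi(x)\in\alpha+\R e'$. By Browder's theorem (\cite{Bro60}), the fixed points of such a family contain a compact connected set of pairs $(u,v)$ which meets both ends of the parameter interval. This is the required set.
\end{proof}

\paraga We come to the lower bound on the splitting. Given $\Delta>0$, we say that $B_x$ is {\it $\Delta$-flat} if the set $\{B_x\leq\min B_x+\Delta\}$, lifted to $\Sigma_0$, contains a connected set of diameter larger than $r^{-nL}$.

\begin{lemma}\label{proba}
Let $x$ be good. The probability that $\|G\|\leq E$ and that $B_x$ is $\Delta$-flat is at most $r^{-CN}\Delta^{3n}$.
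\end{lemma}

\begin{proof}
The integer matrix with rows $k,\ell_1,\dots,\ell_{n-1}$ has an inverse of norm $O(K^{n-1})=o(r^{-nL})$. So on a connected set as above, one of the functions $\ell_i\cdot\theta$ varies by more than $2\pi$. It suffices to bound the probability of this event for one vector $\ell=\ell_i$.

Adding a multiple of $k$ to $\ell$ does not change the event. We have $|\ell\cdot V^0(\pi)|\lesssim Ks$ and $k\cdot V^0(\pi)\asymp s$, so we may assume that
\begin{equation}\label{stationary}
|\ell|\lesssim K,\qquad|\ell\cdot V^0(\pi)|\lesssim s.
\end{equation}
For $0\leq i\leq3n$, put $t_i=i\pi/3n$ and
\[ b_i=\min\{B_x(\theta)\mid\theta\in\Sigma,\ \ell\cdot\theta\equiv t_i\bmod2\pi\}. \]
The event implies that
\begin{equation}\label{levels}
|b_i-b_0|\leq\Delta,\qquad1\leq i\leq3n.
\end{equation}

{\it Step 1: polynomials which act only near $\Sigma$.} Let $y(I)=k\cdot\nabla Q(I)$. For $1\leq j\leq3n$, set $F_j=y(I)^N\Re z^{j\ell}$, so that
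\[ (\Im z^k)^2F_j=A_j(I)\sin^2q\,\cos(j\ell\cdot\theta),\qquad A_j=y^NA^2\prod_iI_i^{j|\ell_i|/2}, \]
where in this formula $\ell_i$ denotes the $i$-th component of $\ell$. We claim that along any minimizer for $u^\pm_{x,T}(\theta^0)$, with $T\geq r^{-2M}$,
\begin{equation}\label{kick}
\int(\Im z^k)^2F_j\,dt=\mu_j\big(\cos(j\ell\cdot\theta^0)+o(1)\big),
\end{equation}
where $\mu_j\geq r^{CN}$ does not depend on $G$, $T$, $\theta^0$ or the sign. The functions $Y$ and $V^0$ are symmetric about $q=\pi$, so it is enough to treat $u^+$.

We have $y(Y(q))=y(J)+2Q(k)P(q)$ and $y(J)=-k\cdot\nabla A(J)=o(s)$. By (\ref{separatrix}), $y(Y(\pi))\asymp s$ and
\[ 1-C(1-S)\leq\frac{y(Y(q))}{y(Y(\pi))},\qquad\frac{|y(Y(q))|}{y(Y(\pi))}\leq1-c(1-S). \]
The logarithm of $A_j/y^N$ has gradient $O(K/r^2)=o(N/s)$, and $|Y(q)-Y(\pi)|\lesssim s(1-S)$. Let $\bar A_j=A_j(Y(\pi))$, which is at least $r^{CN}$. Using Lemma~\ref{tight} and $N\nu=o(s)$, we get along the minimizer
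\begin{equation}\label{decay}
|A_j(I)|\lesssim\bar A_j\,e^{-cN(1-S)}.
\end{equation}
In the same way, $A_j(I)=(1+o(1))A_j(Y(q))$ for $q$ near $\pi$, and $A_j(Y(q))\gtrsim\bar A_j$ for $|q-\pi|\leq N^{-1/2}$.

Put $w=r^{-\eta/4}N^{-1/2}$, so that $w=o(1)$, $Kw^2=o(1)$ and $Nw^2=r^{-\eta/2}$. The initial arc $\pi\leq q\leq\pi+w$ lasts $O(w/s)$, and on it $\dot q=(1+o(1))\,k\cdot V^0(q)$. By (\ref{stationary}) we also have $|\ell\cdot\dot\theta|\lesssim s+Ksw+K\nu$ there, so $\ell\cdot\theta$ changes by $o(1)$. This arc therefore contributes the right-hand side of (\ref{kick}), with
\[ \mu_j=\int_\pi^{\pi+w}A_j(Y(q))\,\frac{\sin^2q}{k\cdot V^0(q)}\,dq\gtrsim\bar A_jN^{-3/2}s^{-1}. \]
On the rest of the minimizer $1-S\gtrsim w^2$, and $\int\sin^2q\,dt\lesssim1/s$. By (\ref{decay}), its contribution is $O(\bar A_js^{-1}\exp(-cr^{-\eta/2}))=o(\mu_j)$. This proves (\ref{kick}).

{\it Step 2: varying $G$.} Each $F_j$ is a homogeneous polynomial in $(\Re z,\Im z)$, of degree between $M$ and $CN$, with coefficients bounded by $e^{CN}$. Let $\zeta$ be a standard Gaussian vector in $\R^{3n}$, and let $\epsilon=r^{C'N}$ with $C'$ large. Since $\log N\lesssim\log(1/r)$, the covariance of $\epsilon\sum\zeta_jF_j$ is smaller than that of $G$. Hence $G$ has the same law as
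\[ G'+\epsilon\sum_j\zeta_jF_j, \]
with $G'$ Gaussian and independent of $\zeta$. Fix $G'$. The values of $\zeta$ for which $\|G\|\leq E$ form a convex set, and we consider two points $\zeta$ and $\zeta'$ in it.

Along the segment which joins them, $u^\pm_{x,T}(\theta)$ is a minimum of uniformly Lipschitz $C^1$ functions, namely the actions of curves with bounded velocity. So it is Lipschitz, and almost everywhere its derivative is that of the action of a minimizer. Since $\partial_\zeta\cL=-\partial_\zeta H$, this derivative is given by (\ref{kick}). Integrate and let $T\to\infty$. With $v_j=2\epsilon\mu_j(\zeta'_j-\zeta_j)$, we find that $B_x(\theta)$ changes by
\[ -\sum_jv_j\cos(j\ell\cdot\theta)+o(|v|), \]
uniformly in $\theta\in\Sigma$. The sum is constant on the set over which $b_i$ is a minimum. So $b_i-b_0$ changes by
\[ -\sum_jv_j(\cos jt_i-\cos jt_0)+o(|v|). \]
The matrix $(\cos jt_i-\cos jt_0)_{1\leq i,j\leq3n}$ is invertible, because a polynomial of degree at most $3n$ which takes the same value at $3n+1$ points is constant. Consequently, if (\ref{levels}) holds at both $\zeta$ and $\zeta'$, then $|v|\lesssim\Delta$. Thus (\ref{levels}) confines $\zeta$ to a box of volume
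\[ O\Big(\prod_j\frac{\Delta}{\epsilon\mu_j}\Big)\leq r^{-CN}\Delta^{3n}. \]
Integrating over $G'$ ends the proof.
\end{proof}

\paraga We can now construct the orbits.

\begin{proof}[Proof of Theorem~\ref{instab}]
Let $r$ be a small power of $1/2$, and let $\Delta=\Delta(r)$. The set given by Lemma~\ref{path} for $r_0=r$ is connected, and lies in a bounded part of a space of dimension $n-2$. So it contains points $x_0,\dots,x_p$ with
\[ |x_{j+1}-x_j|\leq\Delta^3,\qquad p\lesssim\Delta^{-3(n-2)}, \]
\[ r(x_0)\leq2r,\qquad r(x_j)\geq r,\qquad r(x_p)\geq r_1/2. \]
These points do not depend on $G$. We use the index $j$ for the objects attached to $x_j$.

By Lemma~\ref{proba}, the probability that $\|G\|\leq E$ and that some $B_j$ is $\Delta$-flat is at most
\[ C\Delta^{6}\exp\big(Cr^{-a-3\eta}\log(1/r)\big)\leq\Delta. \]
This is summable over the powers of $1/2$. By the Borel--Cantelli lemma, almost surely on $\{\|G\|\leq E\}$, no $B_j$ is $\Delta$-flat once $r$ is small enough. We fix such $G$ and $r$, and we put $T=\Delta^{-2}$.

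Let $D(\theta,\theta')$ be the infimum of the $\cL$-action over curves in $\R^n$ from $\theta$ to $\theta'$, of arbitrary duration. If $I^\circ$ is the minimum point of $h$, then (\ref{fenchel}) gives $\cL-I^\circ\cdot v\asymp1+|v|^2$. So $D$ is Lipschitz. For $\theta\neq\theta'$ it is attained by an orbit of zero energy, whose duration is $\asymp|\theta'-\theta|$.

Suppose that $\theta\in\Sigma_j$, $\theta'\in\Sigma_{j+1}$ and $|\theta'-\theta-T^3\omega_j|\leq T$. We claim that
\begin{equation}\label{passage}
0\leq D(\theta,\theta')-J_j\cdot(\theta'-\theta)-u_j^+(\theta)-u_j^-(\theta')\lesssim(s_jT)^{-1}=o(\Delta).
\end{equation}
The lower bound holds because every curve from $\theta$ to $\theta'$ crosses the hyperplane $q=(2j+2)\pi$. For the upper bound, take minimizers for $u^+_{x_j,T}(\theta)$ and $u^-_{x_j,T}(\theta')$, and join them by a straight segment of duration $T^3$ in that hyperplane. The velocity of this segment is $\omega_j+O(T^{-2})$, so by (\ref{Lx}) it costs $O(1/T)$. Lemma~\ref{barrier}(i) then gives (\ref{passage}). The same competitor shows that the orbit realizing $D(\theta,\theta')$ has excess at most $r(x_j)^M$, so Lemma~\ref{tight} applies to it.

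The function $B_j$ is periodic under a lattice of $k^\perp$, and $\omega_j\in k^\perp$. So we can choose successively minimum points $\theta_j^*\in\Sigma_j$ of $B_j$ with
\[ |\theta_{j+1}^*-\theta_j^*-T^3\omega_j|\lesssim1. \]
For $0<j<p$, let $U_j$ be the component of $\theta_j^*$ in the open subset $\{B_j<\min B_j+\Delta\}$ of $\Sigma_j$. Its diameter is at most $r^{-nL}=o(T)$, and $B_j=\min B_j+\Delta$ on its boundary. Minimize
\[ \sum_{j=0}^{p-1}D(\theta_j,\theta_{j+1}),\qquad\theta_0=\theta_0^*,\quad\theta_p=\theta_p^*,\quad\theta_j\in\overline U_j. \]
The estimate (\ref{passage}) applies to every term. By Lemma~\ref{barrier}(ii) and $|J_j-J_{j-1}|\lesssim\Delta^3$, when $\theta_j$ alone varies in $\overline U_j$ the sum equals
\[ \text{constant}+B_j(\theta_j)+o(\Delta). \]
At a minimum, therefore, no $\theta_j$ lies on the boundary of $U_j$.

Join consecutive points by orbits realizing $D$. By the first variation formula at $\theta_j$, the incoming and outgoing values of $I$ differ by a multiple of $k$. Both satisfy $H=0$, and by Lemma~\ref{tight} both satisfy $k\cdot\partial_IH>0$. A convex function on a line has at most one zero with positive derivative, so the two values coincide.

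The segments thus form a single orbit. It stays where $\varphi=1$, so it is an orbit of the Hamiltonian (\ref{example}). By Lemma~\ref{tight}, it starts with $|z|\lesssim r$ and ends with $|z|\gtrsim r_1$. Its duration is
\[ O(pT^3)=O(\Delta^{-3n})=O\big(\exp(3n\,r^{-a-4\eta})\big). \]
Replacing an arbitrary small radius by a comparable power of $1/2$, we obtain the conclusion with $\delta=5\eta$, almost surely on $\{\|G\|\leq E\}$. It remains to let $E\to\infty$ and $\eta\to0$ along sequences.
\end{proof}

\end{document}
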